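\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{The exact kinetic limit of potential non-relativistic QED pairs and the flux through the ionization threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The Boltzmann equation for Coulomb bound states in a plasma is derived from potential non-relativistic QED without truncating the correlator hierarchy. For dilute pairs in a Gaussian thermal environment, and neglecting recoil, the exact occupation numbers are shown to converge at weak coupling to the solution of a closed kinetic system. It consists of the Boltzmann equation for all bound levels, a Fokker-Planck equation for the scattering states, and a matching condition at threshold. For scattering states in kinetic equilibrium, the convergence is uniform for all times and the error of the collision term is bounded by $\mathcal{O}(\alpha^{1/2})$. The matching condition is indispensable precisely when the momentum diffusion coefficient is non-zero. In that case pairs cross the entire Rydberg series in finite time, and the usual recombination, dissociation and transition terms do not determine the evolution.}

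\begin{document}
\maketitle
\flushbottom

\section{Introduction}

A heavy particle and its antiparticle can bind, change level and break up again by exchanging ultra-soft quanta with a surrounding plasma. Such reactions govern Quarkonium yields in heavy-ion collisions and alter the relic abundance of heavy Dark Matter. They are commonly described by Boltzmann equations, whose collision terms follow from potential non-relativistic effective field theory~\cite{Pineda,BPSV}.

These equations have been obtained in the open quantum system treatment~\cite{Yao,Binder20}, most recently from the universal Lindblad equation~\cite{Daddi}. Binder~\cite{Binder} recovered them for potential non-relativistic QED (pNRQED) in the Keldysh-Schwinger formalism. His derivation truncates the Martin-Schwinger hierarchy, and then uses a gradient expansion, a Kadanoff-Baym Ansatz and the Coulomb limit of the spectral function. An error estimate was left open, and the distribution of the scattering states enters as an input. The later self-consistent study in Ref.~\cite{BinderWang} treats annihilation and omits the ultra-soft transitions.

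Controlled derivations of master equations go back to Davies~\cite{Davies}. The strongest error bounds require bounded coupling operators~\cite{Nathan,Agerskov}, and those uniform in time concern finitely many levels~\cite{Merkli,Pei}. Unbounded couplings have been treated for weakly commuting system operators~\cite{Lopatin} and for atoms in the photon vacuum~\cite{Amour}. Thermal ionization has been proved for regularized couplings~\cite{FMS,Hasler}, but without a kinetic equation. None of these results covers the collision terms of Ref.~\cite{Binder}. There the dipole operator is unbounded, the levels accumulate at a continuum, and recombination is fed by a gas of finite density.

In this work, we control all three features. We prove that the exact statistical correlator converges at weak coupling to the solution of Eqs.~\eqref{eq:boltz}--\eqref{eq:match}, which evolve bound and scattering states together. For scattering states in kinetic equilibrium, we obtain convergence for all times and the error estimate in Eq.~\eqref{eq:error}.

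The proof also shows that the known Boltzmann equation is incomplete. If the plasma has a non-zero momentum diffusion coefficient, a pair can leave or enter the discrete spectrum through infinitely many transitions in finite time. The equation then has infinitely many solutions, and we identify the one realized by the exact dynamics. The mechanism is a quantum counterpart of Pitaevskii's recombination by energy diffusion~\cite{Pitaevskii}.

Section~\ref{sec:pnr} specifies the model. Section~\ref{sec:eom} derives an exact evolution equation and closes it with error bounds. The kinetic limit is taken in Section~\ref{sec:kin}, and the threshold is analyzed in Section~\ref{sec:thr}. We conclude in Section~\ref{sec:con}. Three appendices supply the remaining steps of the proofs.

\section{Potential non-relativistic effective field theory}
\label{sec:pnr}

As in Ref.~\cite{Binder}, the two-body field $O$, with total mass $M$ and reduced mass $m$, is governed by
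\begin{align}
\mathcal{L}=\int\dd^3r\,\Tr\Big\{O^\dagger\Big[i\partial_t+\frac{\nabla_{\mathbf{x}}^2}{2M}-h+\mathbf{r}\cdot g\mathbf{E}\Big]O\Big\}+\mathcal{L}^{\text{env}},
\end{align}
where $\mathcal{L}^{\text{env}}$ contains the photons and the plasma. Spin is conserved and will be omitted. We measure lengths in units of $1/(m\alpha)$ and energies in units of $m\alpha^2$. Then
\begin{align}
h=\frac{\mathbf{p}^2}{2}-\frac1r,
\end{align}
and the dipole coupling becomes $\lambda=g\alpha=\sqrt{4\pi}\,\alpha^{3/2}$. We study $\lambda\to0$ with the inverse temperature $\beta$ and the electric field correlator held fixed in these units. A multiplet $\B=(n,l)$ has energy $E_\B=-1/(2n^2)$, dimension $d_\B=2l+1$ and projector $P_\B$.

Three assumptions define the model.
\begin{enumerate}
\item The pairs are dilute, so that we work in the one-pair sector.
\item Recoil and Doppler shifts are neglected, i.e., $\mathbf{E}$ is evaluated at a fixed position. The center of mass then streams freely, and $\partial_t$ may be read as $\partial_T+(\mathbf{p}_{\text{cm}}/M)\cdot\nabla_{\mathbf{R}}$.
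\item The environment is thermal, isotropic and Gaussian, with $\avg{E_i(t)E_j(0)}=\delta_{ij}C(t)$ and
\begin{align}
C(t)=\int\frac{\dd\omega}{2\pi}e^{-i\omega t}S(\omega),\qquad S(\omega)=\left[1+f_\gamma^{\text{eq}}(\omega)\right]E^\rho(\omega).
\end{align}
Here $f^{\text{eq}}_\gamma$ is the Bose-Einstein distribution and $E^\rho(\omega)=\frac13\int\frac{\dd^3q}{(2\pi)^3}E^\rho_{ii}(\omega,\mathbf{q})$ includes a smooth ultraviolet cutoff. We require $E^\rho(\omega)>0$ for $\omega>0$, an integrable $S$, and $\int\dd t\,(1+t^2)|C(t)|<\infty$.
\end{enumerate}
The number $\kappa\equiv S(0)$ is the momentum diffusion coefficient. It vanishes for free photons, where $E^\rho=\omega^3/(3\pi)$ below the cutoff. Scattering on plasma particles makes it positive.

To have a well-defined Hamiltonian, we represent the environment by finitely many oscillators~\cite{Caldeira}:
\begin{gather}
H=h+H_{\text{env}}-\lambda\,\mathbf{r}\cdot\mathbf{E}+\mu r^2,\qquad \mu=\lambda^2\gamma(0)+\epsilon^2,\label{eq:H}\\
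H_{\text{env}}=\sum_k\omega_k\mathbf{b}_k^\dagger\cdot\mathbf{b}_k,\qquad \mathbf{E}=\sum_kc_k(\mathbf{b}_k+\mathbf{b}_k^\dagger),\qquad\gamma(t)=\sum_k\frac{c_k^2}{\omega_k}\cos\omega_kt.\nonumber
\end{gather}
The term $\lambda^2\gamma(0)r^2$ is the dipole self-energy, which keeps the static potential Coulombic. The term $\epsilon^2r^2$ provides a finite volume. We allow any $\epsilon\le\lambda^3$ with $\ln(1/\epsilon)=\mathcal{O}(\lambda^{-1/3})$, so the volume may be exponentially large.

The continuum limit $2\pi\sum_kc_k^2\delta(\omega-\omega_k)\to E^\rho(\omega)$ is taken first, in such a way that $C$ and $\gamma$ converge uniformly on bounded time intervals. Our estimates at time $t$ involve these kernels only on $[0,t]$, and all error bounds refer to the upper limit along this sequence. In the limit, the function $A(s)\equiv\int_s^\infty\dd t\,C(t)$ obeys
\begin{align}
\operatorname{Im}A=-\gamma,\quad\operatorname{Re}A(0)=\frac\kappa2,\quad\int_0^\infty\!\dd s\,(1+s)|A|<\infty,\quad\int_0^\infty\!\dd s\,\gamma=\frac{S'(0)}2=\frac{\beta\kappa}4.\label{eq:A}
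\end{align}
The last equality is the Kubo-Martin-Schwinger (KMS) relation $S(-\omega)=e^{-\beta\omega}S(\omega)$ at small $\omega$.

Let $\mathcal{Z}=\Tr e^{-\beta H_{\text{env}}}$ and $\varrho_{\text{env}}=e^{-\beta H_{\text{env}}}/\mathcal{Z}$. As initial states we admit
\begin{align}
\varrho(0)=W^{1/2}\,\Phi\,W^{1/2},\qquad W=e^{-\beta H}/\mathcal{Z},\qquad\Phi=\varphi(h)+\delta\Phi.\label{eq:init}
\end{align}
The operator $\Phi$ acts on the pair and plays the role of a fugacity. The real function $\varphi$ is continuous and has a limit at infinity. It describes a gas of finite density, which is in kinetic equilibrium if $\varphi$ is a constant $z$. The operator $\delta\Phi$ is Hermitian and compact. It allows for over- or underpopulated levels, coherences, and position dependent disturbances of the scattering states.

The equal-time statistical correlator $\avg{O^\dagger O}$ is the kernel of $G^{+-}(t)=\Tr_{\text{env}}\varrho(t)$. The exact occupation numbers are
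\begin{align}
f^{\text{ex}}_\B(t)=\Tr[P_\B G^{+-}(t)]/d_\B.
\end{align}

\section{Two-body field correlator without truncation}
\label{sec:eom}

We first consider normalized product states $|\xi_0\rangle\langle\xi_0|\otimes\varrho_{\text{env}}$ with $\|\xi_0\|_*<\infty$, where
\begin{align}
\|\xi\|_*\equiv\|\xi\|+\|\mathbf{r}\xi\|+\|\mathbf{p}\xi\|.
\end{align}
The states in Eq.~\eqref{eq:init} are reduced to these in Section~\ref{sec:kin}. We write $X(t)$ for Heisenberg operators, $\avg{X}_t=\avg{X(t)}$, $\|X\|_\varrho=\avg{X^\dagger X}^{1/2}$, and $X_s=e^{ihs}Xe^{-ihs}$. Constants implied by $\lesssim$ depend only on $\beta$, $C$, the initial state and the bound on $\ln(1/\epsilon)$. Operator identities are understood on the form domain of $H$, which the evolution preserves.

For an operator $X$ of the pair, Eq.~\eqref{eq:H} gives
\begin{align}
\dot X=i[h,X]-\frac i2\{F_j,[r_j,X]\},\qquad\mathbf{F}=\lambda\mathbf{E}-2\mu\mathbf{r}.\label{eq:heis}
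\end{align}
The oscillator equations are solved by
\begin{align}
\mathbf{b}_k(t)=e^{-i\omega_kt}\mathbf{b}_k+i\lambda c_k\int_0^t\dd s\,e^{-i\omega_ks}\mathbf{r}(t-s).\label{eq:osc}
\end{align}
Integrating by parts with $\dot{\mathbf{r}}=\mathbf{p}$ leads to the force of the quantum Langevin equation~\cite{Ford},
\begin{align}
\mathbf{F}(t)=\lambda\mathbf{E}^0(t)-2\lambda^2\gamma(t)\mathbf{r}(0)-2\lambda^2\int_0^t\dd s\,\gamma(s)\mathbf{p}(t-s)-2\epsilon^2\mathbf{r}(t),\label{eq:force}
\end{align}
where $\mathbf{E}^0$ is the freely evolving field.

The three-point function containing $\mathbf{E}^0$ can be eliminated exactly. For one oscillator component $b$, the KMS relation reads $\avg{\{b,X(t)\}}=\coth(\beta\omega/2)\avg{[b,X(t)]}$. The commutator follows from Eq.~\eqref{eq:osc}, because $b(t)$ commutes with $X(t)$. Adding the analogous relation for $b^\dagger$ and summing over modes,
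\begin{align}
\tfrac12\avg{\{E_j^0(t),X(t)\}}=i\lambda\int_0^t\dd s\,\operatorname{Re}C(s)\,\avg{[X(t),r_j(t-s)]}.\label{eq:wick}
\end{align}
This use of Wick's theorem also underlies the bounds of Ref.~\cite{Nathan}. Here it cannot be estimated directly, since the separation of a dissociated pair grows to order $\lambda^{-2}$ on the kinetic time scale. We therefore substitute $\mathbf{r}(t-s)=\mathbf{r}(t)-\int_0^s\dd s'\,\mathbf{p}(t-s')$. For a Hermitian $Y$ commuting with $h$, and with $Z_j\equiv[r_j,Y]$, Eqs.~\eqref{eq:heis}, \eqref{eq:force} and \eqref{eq:wick} give
\begin{align}
\lambda^{-2}\partial_t\avg{Y}_t={}&\frac\kappa2\avg{[Z_j,r_j]}_t-2\operatorname{Re}\int_0^t\dd s\,A(s)\avg{Z_j(t)p_j(t-s)}\nonumber\\
&-2\operatorname{Re}\big[A(t)\avg{Z_j(t)r_j(0)}\big]+i\frac{\epsilon^2}{\lambda^2}\avg{\{r_j,Z_j\}}_t.\label{eq:exact}
\end{align}
This equation is exact. Before the continuum limit it holds with $A(s)=\kappa/2-\int_0^s\operatorname{Re}C-i\gamma(s)$.

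The memory term now contains only the momentum, which is controlled by the free energy. Appendix~\ref{app:thermal} shows that for all $t\ge0$
\begin{align}
\avg{\mathbf{p}^2}_t+\epsilon^2\avg{r^2}_t\lesssim\ln(1/\epsilon)\lesssim\lambda^{-1/3},\qquad\text{and hence}\qquad\|F_j(t)\|_\varrho\lesssim\lambda.\label{eq:apriori}
\end{align}
The second bound follows from the first and Eq.~\eqref{eq:force}.

To close Eq.~\eqref{eq:exact}, we take $Y$ in the real linear span $\mathcal{D}$ of the identity, the projectors $P_\B$, and the resolvents $R=(h+y)^{-1}$ with $y>1$. By Appendix~\ref{app:coulomb}, each such $Y$ has a constant $c_Y$ with
\begin{align}
\|Z_s\|+\|Z_sp\|\lesssim c_Y,\qquad\|[r,Z_s]\|\lesssim c_Y(1+s),\qquad\|[r,[r,Z_s]]\|\lesssim c_Y(1+s)^2,\label{eq:comm}
\end{align}
for all Cartesian components. The integral form of Eq.~\eqref{eq:heis} is
\begin{align}
X(t)-X_s(t-s)=-\frac i2\int_0^s\dd s'\,\{F_j,[r_j,X_{s'}]\}(t-s').\label{eq:duhamel}
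\end{align}
We apply it to $X=Z$, and move the force to the right by $\frac12\{F_j,Q\}=QF_j-\mu[r_j,Q]$. Together with the trivial bound $2\|Z\|$, this gives
\begin{align}
\|Z(t)-Z_s(t-s)\|_\varrho\lesssim c_Y\min\{1,\lambda(1+s)^2+\lambda^2(1+s)^3\}\lesssim c_Y\lambda^{1/2}(1+s).
\end{align}
By the Cauchy-Schwarz inequality and Eqs.~\eqref{eq:A} and \eqref{eq:apriori}, replacing $Z_j(t)$ by $Z_{j,s}(t-s)$ in the memory term costs $\mathcal{O}(c_Y\lambda^{1/2-1/6})$.

Next we integrate Eq.~\eqref{eq:exact} over $[t_1,t_2]$. Shifting $t-s\to t$ in the memory term changes the time range by at most $2s$, which costs $\mathcal{O}(c_Y)$. The third term contributes $\mathcal{O}(c_Y)$ in total, and the fourth $\mathcal{O}(c_Y\lambda^{5/6})$ per unit time. With $\Delta\tau\equiv\lambda^2(t_2-t_1)$, we arrive at
\begin{gather}
\Big|\avg{Y}_{t_2}-\avg{Y}_{t_1}-\lambda^2\int_{t_1}^{t_2}\dd t\,\avg{\mathcal{K}Y}_t\Big|\lesssim c_Y\lambda^{1/3}(1+\Delta\tau),\label{eq:born}\\
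\mathcal{K}Y\equiv\frac\kappa2[Z_j,r_j]-\int_0^\infty\dd s\,\big[A(s)Z_{j,s}p_j+\text{h.c.}\big].\label{eq:K}
\end{gather}

It remains to remove the coherences contained in $\mathcal{K}Y$. Let $Q_n$ project onto the shell $n$, and define $\overline X=\sum_nQ_nXQ_n$. Although the level spacing tends to zero, Appendix~\ref{app:coulomb} proves for $X=|\xi\rangle\langle\eta|$ and all $\sigma>0$ that
\begin{align}
\Big\|\frac1{\sigma^2}\int_0^\sigma\!\dd s\int_0^\sigma\!\dd s'\,X_{s+s'}-\overline X\Big\|\le\frac{128}{3\sigma}\,\|\mathbf{r}\xi\|\,\|\mathbf{r}\eta\|.\label{eq:average}
\end{align}
Eqs.~\eqref{eq:apriori} and \eqref{eq:duhamel} also give $|\avg{X}_{t+s}-\avg{X_s}_t|\lesssim\lambda(1+s)^2\|\xi\|_*\|\eta\|_*$. We average this with the weight in Eq.~\eqref{eq:average} and integrate over $t$. The error is of order $(\lambda\sigma^2+\sigma^{-1})(t_2-t_1)+\sigma$. The choice $\sigma=\lambda^{-1/3}$ yields
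\begin{align}
\lambda^2\Big|\int_{t_1}^{t_2}\dd t\,\avg{X-\overline X}_t\Big|\lesssim\|\xi\|_*\|\eta\|_*\,\lambda^{1/3}(1+\Delta\tau).\label{eq:secular}
\end{align}
Every compact $X$ is a norm limit of finite sums of such operators, and $\|\overline X\|\le\|X\|$. For compact $X$ the left hand side is thus $o(1)(1+\Delta\tau)$, uniformly in $t_1$ and $t_2$.

\section{Recovering and completing the Boltzmann equation}
\label{sec:kin}

Let $\mathcal{A}$ be the space of operators $u=\sum_\B u_\B P_\B+\theta(h)u(h)$, where $u(E)$ is real and continuous on $[0,\infty]$, and $u_\B\to u(0)$ as $n\to\infty$. The operator norm is the supremum norm of these values. By the Stone-Weierstrass theorem, $\mathcal{D}$ is dense in $\mathcal{A}$.

For $Y\in\mathcal{D}$, Appendix~\ref{app:coulomb} shows that $\mathcal{K}Y$ differs by a compact operator from the rational function
\begin{align}
(\G Y)(E)=\kappa\Big[E\,Y''(E)+\Big(\frac32-\beta E\Big)Y'(E)\Big],\label{eq:Gcont}
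\end{align}
evaluated at $E=h$. By Eq.~\eqref{eq:secular}, the compact part may be replaced by its shell-diagonal blocks. These blocks commute with rotations, and each $l$ occurs once in a shell, so they are combinations of the $P_\B$. Their norms tend to zero by compactness. Hence $\mathcal{K}Y$ is replaced by an element $\G Y\in\mathcal{A}$, whose value on $\B$ is the expectation value of $\mathcal{K}Y$ in any state $\psi$ of that multiplet.

To compute it, put $\zeta(s)=\avg{r_j\psi|(Y-Y_\B)e^{-i(h-E_\B)s}|r_j\psi}$. Since $\mathbf{p}\psi=i(h-E_\B)\mathbf{r}\psi$, we have $\avg{\psi|Z_{j,s}p_j|\psi}=-\zeta'(s)$, while $\avg{\psi|[Z_j,r_j]|\psi}=2\zeta(0)$. An integration by parts in Eq.~\eqref{eq:K} leaves $2\operatorname{Re}\int_0^\infty\dd s\,C\zeta$, which is
\begin{align}
(\G Y)_\B=\sum_\nu|r_{\B\nu}|^2S(E_\B-E_\nu)\,(Y_\nu-Y_\B).\label{eq:Gbound}
\end{align}
The sum runs over bound multiplets and scattering states $\nu$. The dipole strength $|r_{\B\nu}|^2$ is summed over final and averaged over initial magnetic quantum numbers.

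Eqs.~\eqref{eq:born} and \eqref{eq:secular} now combine to
\begin{align}
\avg{Y}_{t_2}-\avg{Y}_{t_1}-\lambda^2\int_{t_1}^{t_2}\dd t\,\avg{\G Y}_t=o(1)\,(1+\Delta\tau),\qquad Y\in\mathcal{D}.\label{eq:residual}
\end{align}
For $Y=P_\B/d_\B$, the bounds in Appendix~\ref{app:coulomb} make the $o(1)$ explicit as $\mathcal{O}(n^8\lambda^{1/3})$.

Appendix~\ref{app:kinetic} proves that the closure of $\G$ on $\mathcal{D}$ generates a contraction semigroup $e^{\tau\G}$ on $\mathcal{A}$. This permits a standard argument~\cite{Ethier}. Given $u\in\mathcal{D}$, $\delta>0$ and a bounded range of $\tau$, choose a piecewise linear path $\tilde u(\tau)$ with finitely many vertices in $\mathcal{D}$, such that $\|\tilde u-e^{\tau\G}u\|\le\delta$ and $\|\partial_\tau\tilde u-\G\tilde u\|\le\delta$. Apply Eq.~\eqref{eq:residual} to the vertices and integrate by parts. Then $\avg{\tilde u(\lambda^2(t_2-t))}_t$ changes by at most $\delta\,\Delta\tau+o(1)$ between $t_1$ and $t_2$. By density,
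\begin{align}
\avg{u}_{t_2}-\avg{e^{\Delta\tau\,\G}u}_{t_1}\to0\qquad\text{for all }u\in\mathcal{A},\label{eq:semigroup}
\end{align}
uniformly in $t_1\ge0$ and for bounded $\Delta\tau$.

In terms of the distribution $f=e^{-\beta E}u$ and the kinetic time $\tau=\lambda^2t$, the KMS relation turns $\partial_\tau u=\G u$ into
\begin{align}
\partial_\tau f_\B&=\mathcal{C}_\B[f]\equiv\mathcal{C}^{\text{rec}}-\mathcal{C}^{\text{dis}}+\mathcal{C}^{\text{tr}},\label{eq:boltz}\\
\partial_\tau f&=\frac\kappa2\,\nabla_{\mathbf{k}}\cdot(\nabla_{\mathbf{k}}+\beta\mathbf{k})f\qquad\text{for }E=\mathbf{k}^2/2\ge0,\label{eq:fp}\\
\lim_{n\to\infty}f_\B(\tau)&=f(E=0,\tau).\label{eq:match}
\end{align}
With $\Delta E=\mathbf{k}^2/2-E_\B$, the collision terms are
\begin{align}
\mathcal{C}^{\text{rec}}&=\int\frac{\dd^3k}{(2\pi)^3}|\avg{\psi_{\mathbf{k}}|\mathbf{r}|\psi_\B}|^2E^\rho(\Delta E)\,f(\mathbf{k}^2/2)\left[1+f_\gamma^{\text{eq}}(\Delta E)\right],\\
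\mathcal{C}^{\text{dis}}&=\int\frac{\dd^3k}{(2\pi)^3}|\avg{\psi_{\mathbf{k}}|\mathbf{r}|\psi_\B}|^2E^\rho(\Delta E)\,f_\B\,f_\gamma^{\text{eq}}(\Delta E)\equiv\Gamma_\B f_\B,\\
\mathcal{C}^{\text{tr}}&=\sum_{\B'}|r_{\B\B'}|^2\left[S(E_{\B'}-E_\B)f_{\B'}-S(E_\B-E_{\B'})f_\B\right].
\end{align}
The first two agree with Eqs.~(4.8) and (4.9) of Ref.~\cite{Binder} without recoil. The third includes transitions within a shell, at a rate proportional to $\kappa$. By Appendix~\ref{app:kinetic}, Eqs.~\eqref{eq:boltz}--\eqref{eq:match} have exactly one solution with bounded $e^{\beta E}f$. We take the initial values
\begin{align}
f_\B(0)=e^{-\beta E_\B}\Tr[P_\B\Phi]/d_\B,\qquad f(E,0)=e^{-\beta E}\varphi(E).
\end{align}

We finally pass from product states to Eq.~\eqref{eq:init}. With $\xi'=e^{-\beta h/2}\xi$, Appendix~\ref{app:thermal} gives
\begin{align}
\big\|W^{1/2}|\xi\rangle\langle\xi|W^{1/2}-|\xi'\rangle\langle\xi'|\otimes\varrho_{\text{env}}\big\|_1\lesssim\lambda\|(1+r)\xi\|^2,\qquad\|G^{+-}(t)\|\le e^{\beta/2}\|\Phi\|.\label{eq:static}
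\end{align}
The trace norm is conserved in time, and the second bound allows us to approximate $\Phi$ and $\xi$ in norm. By linearity, two cases suffice.

First let $\Phi\in\mathcal{A}$, which includes $\varphi(h)$. Both $H$ and $\Phi$ are real in position space, and $W$ commutes with $H$. Time reversal therefore gives
\begin{align}
\avg{\xi|G^{+-}(t)|\xi}=\Tr\big[\Phi\,e^{-iHt}W^{1/2}|\xi^\star\rangle\langle\xi^\star|W^{1/2}e^{iHt}\big].
\end{align}
Recombination from an extended gas is thereby mapped onto the evolution of one localized pair. By Eqs.~\eqref{eq:semigroup} and \eqref{eq:static}, the right hand side tends to $\avg{\xi|e^{-\beta h}(e^{\tau\G}\Phi)|\xi}=\avg{\xi|f(\tau)|\xi}$.

Second, let $\Phi=|\xi\rangle\langle\xi|$. The same two equations give $f_\B^{\text{ex}}\to\avg{\xi'|e^{\tau\G}P_\B|\xi'}/d_\B$. This equals $f_\B(\tau)$ by the detailed balance of the semigroup, Eq.~\eqref{eq:balance}.

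For constant $\varphi=z$ the convergence extends to all times. The part $zW$ of the state is stationary, and $\Tr[P_\B W]/d_\B\to e^{-\beta E_\B}$ by Eq.~\eqref{eq:static}. For the remainder and $\lambda^2t\ge\tau_0$, we use Eq.~\eqref{eq:semigroup} with $t_1=t-\tau_0/\lambda^2$ and obtain $|\avg{P_\B}_t|\le\|e^{\tau_0\G}P_\B\|+o(1)$. The corresponding part of the kinetic solution obeys the same bound. Since $\|e^{\tau_0\G}P_\B\|\to0$ as $\tau_0\to\infty$ by Appendix~\ref{app:kinetic}, both are small at all late times.

We have thus proved the following statements for $\lambda\to0$.
\begin{itemize}
\item[(a)] For every initial state in Eq.~\eqref{eq:init} and every $\B$, $f_\B^{\text{ex}}(t)-f_\B(\lambda^2t)\to0$ uniformly for bounded $\lambda^2t$. If $\Phi\in\mathcal{A}$, then also
\begin{align}
G^{+-}(t)\to\sum_\B f_\B(\tau)P_\B+\int\frac{\dd^3k}{(2\pi)^3}f(\mathbf{k}^2/2,\tau)\,|\psi_{\mathbf{k}}\rangle\langle\psi_{\mathbf{k}}|\label{eq:KB}
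\end{align}
between any two fixed normalizable states.
\item[(b)] If $\varphi=z$, then $\sup_{t\ge0}|f^{\text{ex}}_\B(t)-f_\B(\lambda^2t)|\to0$, and $f_\B(\tau)$ relaxes to the Saha value $ze^{-\beta E_\B}$.
\item[(c)] Let $\varphi=z$, and let $\delta\Phi$ be a finite real combination of operators $|\xi\rangle\langle\xi|$ with $\|\mathbf{r}\xi\|<\infty$. Define the deviation from exact equilibrium by $\delta f_\B=f_\B^{\text{ex}}-z\Tr[P_\B W]/d_\B$ and $\delta f(E)=0$. Then, for all $t_2\ge t_1\ge0$,
\begin{align}
\Big|\delta f_\B(t_2)-\delta f_\B(t_1)-\lambda^2\int_{t_1}^{t_2}\dd t\,\mathcal{C}_\B[\delta f]\Big|\lesssim n^8\lambda^{1/3}(1+\Delta\tau).\label{eq:error}
\end{align}
\end{itemize}
Statement (c) is Eq.~\eqref{eq:residual} for $Y=P_\B/d_\B$, combined with Eq.~\eqref{eq:static}. As $\lambda^{1/3}\propto\alpha^{1/2}$, it bounds the joint error of all approximations leading to the collision term. Eq.~\eqref{eq:KB} is the equal-time Kadanoff-Baym Ansatz with the Coulomb spectral function, now obtained as a consequence.

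\section{Pair flux through the threshold}
\label{sec:thr}

We now ask whether Eq.~\eqref{eq:match} contains any information beyond the collision terms. With $\omega=E_\nu-E_\B$, we use the Coulomb sum rules~\cite{Bethe}
\begin{gather}
\sum_\nu|r_{\B\nu}|^2=\avg{r^2}_\B\in[n^4,3n^4],\qquad\sum_\nu|r_{\B\nu}|^2(l_\nu-l)=\frac{\avg{r^2}_\B}{2l+1},\nonumber\\
\sum_\nu|r_{\B\nu}|^2\omega=\frac32,\qquad\sum_\nu|r_{\B\nu}|^2\omega^2=\frac1{n^2}.\label{eq:sum}
\end{gather}
If $\kappa=0$, then $S(\omega)\lesssim\omega^2$, because $S$ is non-negative and has a bounded second derivative. All total rates are then $\mathcal{O}(n^{-2})$. Eq.~\eqref{eq:boltz} alone has a unique bounded solution, and Eq.~\eqref{eq:match} is redundant.

Now let $\kappa>0$. Eq.~\eqref{eq:Gbound} defines a jump process on the bound multiplets. We stop it when it jumps into the continuum, or when it has made infinitely many jumps in a finite time. We call the second event a \emph{threshold crossing}, and denote its probability by $q_\B$ for a start in $\B$.

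Let $\mathcal{T}_{\B\B'}$ be the mean time spent in $\B'$. If a bounded function $\chi(E,l)$ obeys $\G\chi\ge v-v'$ on the bound states, with $v,v'\ge0$, then
\begin{align}
\sum_{\B'}\mathcal{T}_{\B\B'}v_{\B'}\le2\sup|\chi|+\sum_{\B'}\mathcal{T}_{\B\B'}v'_{\B'}.\label{eq:dynkin}
\end{align}
This is Dynkin's formula~\cite{Ethier}, applied up to the exit from $n\le n_{\max}$ and followed by $n_{\max}\to\infty$. We use it twice, for large $N$. Since $|S(-\omega)-\kappa|\lesssim|\omega|$, the first two moments of the energy transfer per unit time are $m_1=3\kappa/2+\mathcal{O}(n^{-2})$ and $m_2\le\sup S/n^2$.

First take $\chi=\min\{\max(1+N^2E,0),1+D\}$ with $D=\sup S/\kappa$. Where $\chi=0$ we have $\G\chi\ge0$. On the other bound states, $n^2>N^2/2$, and a jump changes $\chi$ by at least $\min(N^2\omega,D)\ge N^2\omega-N^4\omega^2/(4D)$. There $\G\chi\ge N^2m_1-N^4m_2/(4D)\ge\kappa N^2/2$, so that
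\begin{align}
\sum_{E_{\B'}>-1/N^2}\mathcal{T}_{\B\B'}\lesssim N^{-2}\qquad\text{for every }\B.\label{eq:time}
\end{align}
The entire Rydberg series is thus occupied only for a short time.

Second, take $\chi=l\,\vartheta(N^2E)$, where $\vartheta\ge0$ is smooth, has compact support in $(-1,0)$, and equals one on $[-1/2,-1/8]$. Then $\sup\chi\lesssim N$, and $\G\chi\ge0$ outside the support of $\vartheta$. Inside, $n$ is of order $N$, and a jump changes $\chi$ by $\vartheta\,\Delta l+l\,\Delta\vartheta+\Delta l\,\Delta\vartheta$. Eq.~\eqref{eq:sum} and the Cauchy-Schwarz inequality give $\sum_\nu|r_{\B\nu}|^2|\omega|\lesssim N$. The three terms therefore contribute
\begin{align}
\frac{\vartheta\,\kappa\avg{r^2}_\B}{2l+1}+\mathcal{O}(N),\qquad\mathcal{O}\big(N[N^2|m_1|+N^4m_2]\big)=\mathcal{O}(N^3),\qquad\mathcal{O}(N^3).
\end{align}
Eqs.~\eqref{eq:dynkin} and \eqref{eq:time} then imply $\sum_{N\le n'\le2N}\mathcal{T}_{\B\B'}/(2l'+1)\lesssim N^{-3}$. Appendix~\ref{app:coulomb} bounds the dissociation rate by $\Gamma_\B\lesssim n^{5/2}/(2l+1)$. Summing over dyadic ranges, the probability of dissociating from any level $n'\ge N$ is
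\begin{align}
\sum_{n'\ge N}\mathcal{T}_{\B\B'}\Gamma_{\B'}\lesssim N^{-1/2}.\label{eq:direct}
\end{align}

It remains to exclude a return to $n'<N$. Let $\Pi_\tau$ be the transition matrix of the process, and $\hat\Pi=\int_0^\infty\dd\tau\,e^{-\tau}\Pi_\tau$. The first arrival time in $\B'$ has the Laplace transform $\hat\Pi(\B,\B')/\hat\Pi(\B',\B')$ at unit argument. By Eq.~\eqref{eq:balance} this is summable over $\B$. Hence the probability of reaching $n'<N$ before $\tau=1$ vanishes as $n\to\infty$. By Eq.~\eqref{eq:time}, the probability of staying bound in $n'\ge N$ beyond $\tau=1$ is $\mathcal{O}(N^{-2})$. Apart from these events and the one in Eq.~\eqref{eq:direct}, only a threshold crossing is possible. Letting first $n\to\infty$ and then $N\to\infty$, we find
\begin{align}
\lim_{n\to\infty}q_\B=1,\qquad\text{and}\qquad q_\B>0\quad\text{for every }\B.\label{eq:q}
\end{align}
The second statement holds because every level is connected to arbitrarily high ones. Indeed, the dipole elements for $(n,l)\to(n,l+1)$ and $(n,n-1)\to(n+1,n)$ do not vanish.

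Eq.~\eqref{eq:q} has three consequences for $\kappa>0$.
\begin{itemize}
\item Let $q_\B(\tau)$ be the probability of a crossing before $\tau$. Then $e^{-\beta E_\B}q_\B(\tau)$ is a non-zero bounded solution of Eq.~\eqref{eq:boltz}, with vanishing initial values and no scattering states. The Boltzmann equation is therefore not closed without Eq.~\eqref{eq:match}.
\item The sum of $\mathcal{C}^{\text{dis}}$ over all levels is not the total dissociation rate. A pair prepared in $\B$ becomes unbound with probability $q_\B$ without undergoing this reaction.
\item For $f(E)=ze^{-\beta E}$, summing all finite chains of a capture followed by transitions gives the late-time population $ze^{-\beta E_\B}(1-q_\B)$. The exact dynamics gives $ze^{-\beta E_\B}$ by statement (b). The missing fraction $q_\B$ enters through the threshold.
\end{itemize}

Networks that drop both gain and loss terms involving $n>n_{\max}$ do select the correct solution, if the scattering states are in kinetic equilibrium and $\sum_\B d_\B|f_\B-ze^{-\beta E_\B}|$ is initially finite. This sum cannot grow in the truncated system. Every limit as $n_{\max}\to\infty$ therefore obeys Eq.~\eqref{eq:match}, and uniqueness applies.

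\section{Conclusion}
\label{sec:con}

We have derived the kinetic description of pNRQED pairs from the exact dynamics, keeping the unbounded dipole operator and the full Coulomb spectrum. The truncation and the further approximations of Ref.~\cite{Binder} are replaced by the exact Eq.~\eqref{eq:exact} and by estimates. The recombination and dissociation terms are confirmed, with the error bound in Eq.~\eqref{eq:error}. Localized, position dependent disturbances of the scattering states do not affect the bound states at this order.

The closed system also needs Eqs.~\eqref{eq:fp} and \eqref{eq:match}. Both are trivial for free photons. In a plasma with $\kappa>0$, the matching condition fixes a flux between bound and scattering states that appears in no collision term. This is relevant to Dark Matter computations with many excited levels, such as Ref.~\cite{Excited}, once scattering on the plasma is included.

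The results have definite limits. The exponent in Eq.~\eqref{eq:error} is not claimed to be optimal, and we give no rate for the convergence of the solution itself. Out of kinetic equilibrium, convergence is shown only for bounded $\lambda^2t$. Recoil, annihilation, color and non-Gaussian field correlations are not included. Finally, the dipole interaction is used at all separations. In a real plasma the highest levels are screened and melted, and we expect the threshold flux to describe the exchange with that part of the spectrum.

\appendix

\section{Coulomb estimates}
\label{app:coulomb}

\paragraph{Commutators.} Let $\mathcal{H}^k$ be the Sobolev spaces. Since $h$ has domain $\mathcal{H}^2$, $U_s=e^{ihs}$ is uniformly bounded on $\mathcal{H}^k$ for $|k|\le2$. Moreover,
\begin{align}
[r_j,U_s]=-\int_0^s\dd s'\,U_{s'}p_jU_{s-s'}.\label{eq:rU}
\end{align}
Within this range of $k$, a $j$-fold commutator of $U_s$ with $\mathbf{r}$, for $j\le2$, thus loses at most $j$ derivatives and has norm $\mathcal{O}((1+s)^j)$. Define $c_Y$ as the largest norm of the one-, two- and threefold commutators of $Y$ with $\mathbf{r}$, viewed as maps $\mathcal{H}^{k-2}\to\mathcal{H}^k$ for $k=0,1,2$. The Leibniz rule for $Z_s=U_sZU_{-s}$ gives Eq.~\eqref{eq:comm}.

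For $Y=R$, $c_Y$ is finite because $[r_j,R]=-iRp_jR$. For a bound state $\psi$ and a monomial $x^a$ in $\mathbf{r}$ of degree $a\le3$, the moments $\avg{r^k}_\B\lesssim n^{2k}$ and the Schr\"odinger equation give $\|x^a\psi\|_{\mathcal{H}^2}\lesssim n^{2a}$. Hence $c_Y\lesssim n^6$ for $Y=P_\B/d_\B$.

For this $Y$, Eq.~\eqref{eq:K} consists of rank-one operators and their adjoints, averaged over the multiplet. Up to phases, they are built from the pairs of vectors
\begin{align}
(r_j\psi,\,r_j\psi),\qquad(\psi,\,r^2\psi),\qquad(U_sr_j\psi,\,p_j\psi),\qquad(\psi,\,p_jU_sr_j\psi).
\end{align}
By Eq.~\eqref{eq:rU}, each pair has $\|\xi\|_*\|\eta\|_*\lesssim n^8(1+s)$. In view of Eq.~\eqref{eq:A}, $\mathcal{K}P_\B$ is compact and Eq.~\eqref{eq:secular} gives the error $\mathcal{O}(n^8\lambda^{1/3})$.

\paragraph{Scattering part.} Let $Y=R$ and $R_0=(\mathbf{p}^2/2+y)^{-1}$. The difference $R-R_0=Rr^{-1}R_0$ is compact from $\mathcal{H}^{k-2}$ to $\mathcal{H}^k$ for $k=0,1,2$, because $1/r$ is relatively compact with respect to $\mathbf{p}^2$. Thus $i[h,Z_j]=p_jR-Rp_j$ is compact from $\mathcal{H}^{-1}$ to $\mathcal{H}^0$, and $(Z_{j,s}-Z_j)p_j$ is compact. Writing $\simeq$ for equality up to compact operators,
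\begin{align}
[Z_j,r_j]=2Rp_jRp_jR-3R^2\simeq2hY''(h)+3Y'(h),\qquad Z_{j,s}p_j\simeq2ihY'(h).
\end{align}
Inserting this and Eq.~\eqref{eq:A} into Eq.~\eqref{eq:K} gives Eq.~\eqref{eq:Gcont}.

\paragraph{Spectral density.} Bound states satisfy $\avg{r^{-2}}_\B=1/[n^3(l+\frac12)]$~\cite{Bethe}. The energy-normalized radial scattering functions $\phi_{El}$ behave at large $r$ as $\sqrt{2/(\pi k)}\sin(kr+k^{-1}\ln2kr+\delta_l)$, with $\delta_l=-\pi l/2+\arg\Gamma(l+1-i/k)$. Differentiating the radial equation in $l$ gives $(\phi\,\partial_l\phi'-\phi'\partial_l\phi)'=(2l+1)\phi^2/r^2$. Integrating over $r$,
\begin{align}
(2l+1)\int_0^\infty\dd r\,\frac{\phi_{El}^2}{r^2}=-\frac2\pi\partial_l\delta_l=1+\frac2\pi\sum_{j>l}\frac{1/k}{j^2+1/k^2}\le2.
\end{align}
By the Cauchy-Schwarz inequality in each partial wave, the spectral measure $\mu_\xi$ of a vector $\xi$ with angular momenta $l\ge l_0$ obeys
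\begin{align}
\dd\mu_\xi\le\frac{\|\mathbf{r}\xi\|^2}{l_0+1/2}\,\dd\varsigma,\qquad\dd\varsigma=\Big[\theta(E)+\sum_nn^{-3}\delta\Big(E+\frac1{2n^2}\Big)\Big]\dd E.\label{eq:density}
\end{align}

The average in Eq.~\eqref{eq:average} multiplies the $(E,E')$ block of $X$ by a factor that equals one at $E=E'$. Its modulus is at most $w(E-E')$, where $w(\omega)=\min\{1,4/(\sigma\omega)^2\}$. The blocks with $E=E'$ give $\overline X$. For the others, Eq.~\eqref{eq:density} with $l_0=0$ and the Schur test bound the norm by
\begin{align}
2\|\mathbf{r}\xi\|\|\mathbf{r}\eta\|\,\sup_E\int_{E'\ne E}\dd\varsigma(E')\,w(E-E'),
\end{align}
where $E$ runs over the spectrum. Assign to each level $E'\ne E$ the adjacent gap on the side facing $E$. These gaps are disjoint, and each has length at least $\frac38n'^{-3}$. As $w$ decreases with $|\omega|$, the integral is at most $\frac83\int\dd\omega\,w=64/(3\sigma)$. This proves Eq.~\eqref{eq:average}.

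\paragraph{Dissociation rate.} The last sum rule in Eq.~\eqref{eq:sum} gives $\Gamma_\B\le4n^2\sup S$. For $l\ge1$, the vector $(h-E_\B)^2r_j\psi=r_j\psi/r^3$ has angular momenta $l\pm1$. Eq.~\eqref{eq:density} then yields
\begin{align}
\Gamma_\B\le\sup S\,\frac{\avg{r^{-2}}_\B}{l-1/2}\int_0^\infty\frac{\dd E}{(E-E_\B)^4}=\frac83\,\frac{n^3\sup S}{l^2-1/4}.
\end{align}
The geometric mean of the two bounds, and the first one alone for $l=0$, give $\Gamma_\B\lesssim n^{5/2}/(2l+1)$.

\section{Thermal estimates}
\label{app:thermal}

\paragraph{Momentum bound.} Write $H=H'+\mathbf{p}^2/4+\epsilon^2r^2/2$. Then $H'$ is the sum of $h'=\mathbf{p}^2/4-1/r+\epsilon^2r^2/2$ and of oscillators displaced by $\lambda c_k\mathbf{r}/\omega_k$. The latter have partition function $\mathcal{Z}$ for every $\mathbf{r}$. The Golden-Thompson inequality and $\mathbf{p}^2/8-1/r\ge-2$ give
\begin{align}
\Tr e^{-\beta H'}\le\mathcal{Z}\Tr e^{-\beta h'}\le\mathcal{Z}\,e^{2\beta}(\beta\epsilon/2)^{-3}.
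\end{align}
The Gibbs variational principle states that $\beta\avg{H'}_t-S_{\text{vN}}\ge-\ln\Tr e^{-\beta H'}$, with $S_{\text{vN}}$ the entropy of the full state. The combination $\beta\avg{H}_t-S_{\text{vN}}$ is conserved and equals $\beta\avg{\xi_0|h+\mu r^2|\xi_0}-\ln\mathcal{Z}$. Subtracting,
\begin{align}
\avg{\mathbf{p}^2/4+\epsilon^2r^2/2}_t\le\avg{\xi_0|h+\mu r^2|\xi_0}+2+\frac3\beta\ln\frac2{\beta\epsilon},
\end{align}
which is Eq.~\eqref{eq:apriori}.

\paragraph{Initial correlations.} Let $W_0=e^{-\beta h}\otimes\varrho_{\text{env}}$. The squared Hilbert-Schmidt norm of $(W^{1/2}-W_0^{1/2})|\xi\rangle$, a map from the environment to the full space, is a sum of four terms. Each is a Feynman-Kac integral over paths $\mathbf{r}(s)$ with $0\le s\le\beta$. The coupling acts on a subset $J$, which is the whole interval, one of its halves, or empty. Integrating out the oscillators~\cite{Caldeira} multiplies the positive Coulomb path measure by $e^{-I_J}$, where
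\begin{align}
I_J=\mu\int_J\dd s\,r^2(s)-\frac{\lambda^2}2\int_J\dd s\int_J\dd s'\,C(-i|s-s'|)\,\mathbf{r}(s)\cdot\mathbf{r}(s').
\end{align}
The kernel has the Matsubara eigenvalues $\sum_k2c_k^2\omega_k/(\omega_k^2+\nu^2)$, which lie between zero and $2\gamma(0)$. Hence $0\le I_J\le\mu\int_0^\beta r^2$. Each of the four terms then differs from $\avg{\xi|e^{-\beta h}|\xi}$ by at most
\begin{align}
\mu\int_0^\beta\dd s\,\big\|\mathbf{r}e^{-sh}|\xi|\big\|\,\big\|\mathbf{r}e^{-(\beta-s)h}|\xi|\big\|\lesssim\lambda^2\|(1+r)\xi\|^2.
\end{align}
Here we used that $[\mathbf{r},e^{-sh}]$ is bounded, by the imaginary-time version of Eq.~\eqref{eq:rU}. This also gives $\|\xi'\|_*\lesssim\|(1+r)\xi\|$. The free contributions cancel among the four terms, so the Hilbert-Schmidt norm is $\mathcal{O}(\lambda\|(1+r)\xi\|)$.

Since $I_J\ge0$, the kernel of $\Tr_{\text{env}}W$ lies between zero and that of $e^{-\beta h}$. Its operator norm is thus at most $e^{\beta/2}$. The first bound in Eq.~\eqref{eq:static} follows from $\|XX^\dagger-X_0X_0^\dagger\|_1\le\|X-X_0\|_2(\|X\|_2+\|X_0\|_2)$. The second follows from $\pm\varrho(t)\le\|\Phi\|W$.

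\section{Solution of the kinetic equations}
\label{app:kinetic}

Put $\pi_\B=d_\B e^{-\beta E_\B}\ge1$. By the KMS relation, $\pi_\B$ times the rate for $\B\to\B'$ is symmetric in the two multiplets. We use the following maximum principle, familiar from Laplacians on graphs~\cite{Keller}. Suppose that $u$ vanishes on the continuum, that $u_\B\to0$ as $n\to\infty$, and that $su_\B=(\G u)_\B$ for some $s>0$. Then $u=0$, since $|u_\B|$ attains its maximum and Eq.~\eqref{eq:Gbound} has the wrong sign there.

\paragraph{Existence.} The elements of $\mathcal{A}$ are the continuous functions on the compact space formed by $[0,\infty]$ and the multiplets, which accumulate at $E=0$. At a maximum of $Y\in\mathcal{D}$, Eqs.~\eqref{eq:Gcont} and \eqref{eq:Gbound} give $\G Y\le0$. This includes $E=0$, where $Y'(0)\le0$, and $E=\infty$, where $\G Y=0$. So $\G$ is dissipative. By the Lumer-Phillips theorem~\cite{Ethier}, its closure generates a contraction semigroup if $(1-\G)\mathcal{D}$ is dense.

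Let a finite signed measure annihilate $(1-\G)\mathcal{D}$. Testing with $P_\B$ shows that its weights on the multiplets, divided by $\pi_\B$, solve $u=\G u$. They are summable, so they vanish by the maximum principle. Let $\hat m(s)$ be the Laplace transform of the measure on $[0,\infty)$. Testing with $R=\int_0^\infty\dd s\,e^{-s(E+y)}$ for all $y>1$ gives
\begin{align}
\Big(1+\frac32\kappa s\Big)\hat m+\kappa s(s+\beta)\,\hat m'=0.
\end{align}
For $\kappa=0$ this means $\hat m=0$. For $\kappa>0$, every non-zero solution diverges like $s^{-1/(\beta\kappa)}$ as $s\to0$, which is impossible for a finite measure. Testing with the identity removes a possible weight at infinity. The measure is zero, and the range is dense.

For fixed $\B$, Eq.~\eqref{eq:Gbound} is a bounded functional on $\mathcal{A}$. Hence $f=e^{-\beta E}e^{\tau\G}u$ solves Eq.~\eqref{eq:boltz} for every $u\in\mathcal{A}$. It solves Eq.~\eqref{eq:fp} in the sense of distributions, and Eq.~\eqref{eq:match} holds by the definition of $\mathcal{A}$.

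\paragraph{Uniqueness.} For $u=e^{\beta E}f$, Eq.~\eqref{eq:fp} is the backward Ornstein-Uhlenbeck equation, whose bounded solution is unique. The difference of two solutions therefore vanishes on the continuum. By Eq.~\eqref{eq:match} and dominated convergence, its Laplace transform in $\tau$ tends to zero as $n\to\infty$. It vanishes by the maximum principle.

\paragraph{Detailed balance and relaxation.} The transition matrix $\Pi_\tau$ of the stopped jump process is the increasing limit of the finite systems $n\le n_{\max}$ with all loss terms kept. Its row sums are at most one, and it inherits the symmetry of the rates. Its columns are then summable and obey Eq.~\eqref{eq:match} with $u(E)=0$. By uniqueness,
\begin{align}
\Pi_\tau(\B,\B')=(e^{\tau\G}P_{\B'})_\B,\qquad\pi_\B\,\Pi_\tau(\B,\B')=\pi_{\B'}\,\Pi_\tau(\B',\B).\label{eq:balance}
\end{align}
Thus $\Pi_\tau$ is a self-adjoint contraction semigroup on $\ell^2(\pi)$, whose norm dominates the supremum norm. By the spectral theorem, $e^{\tau\G}P_\B$ converges as $\tau\to\infty$ to some $u\ge0$ in this space with $\G u=0$.

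Suppose $u\ne0$. Among the finitely many multiplets where $u$ is maximal, choose one of highest energy. The sum rule $\sum_\nu|r_{\B\nu}|^2\omega=3/2$ guarantees a transition to a state of higher energy, where $u$ is smaller. Its rate is positive, so $\G u<0$ on this multiplet, a contradiction. Therefore $\|e^{\tau\G}P_\B\|\to0$.

\end{document}
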